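\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Fl}{\mathfrak{F}}
\newcommand{\s}{\mathfrak{s}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Strong minimality with and without Ax-Schanuel]{Strong minimality in reducts of differentially closed fields, with and without Ax-Schanuel}
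\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E(x,y)$ be a two-variable differential equation over the constants $C$ of a differentially closed field $K$. Aslanyan showed that an Ax-Schanuel inequality makes the fibres of $E$ strongly minimal and geometrically trivial. For the equation of the $j$-function he also showed that every strongly minimal set in $(K;+,\cdot,E)$ is trivial or non-orthogonal to $C$.

We first extend the former result from fibres to hypersurface sections and to systems. We then determine, with no transcendence hypothesis, all equations whose reduct with derivatives satisfies the latter dichotomy. It fails precisely when an inhomogeneous Manin equation can be extracted from $E$ by an algebraic change of variables. For every other equation, including every equation of order one, it holds with and without derivatives. Along the way we extend the Hrushovski-Sokolovi\'c trichotomy to all reducts that retain the field operations.
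\end{abstract}

\maketitle

\section{Introduction}

We work in an uncountable saturated differentially closed field $\mathcal K=(K;+,\cdot,D)$ of characteristic $0$, and denote its constants by $C$. For $x\notin C$ put $\partial_x:=D/Dx$. An \emph{equation} of order $m$ is a relation $E(x,y)$ of the form
\[x\notin C\ \wedge\ R(x,y,\partial_xy,\ldots,\partial_x^my)=0,\]
where $R$ is a polynomial over $C$ involving its last variable. If $E(x,y)$ holds, we call $p=(x,y,\partial_xy,\ldots,\partial_x^my)$ a \emph{solution} and $C(p)^{\alg}$ its \emph{solution field}. The solution is \emph{proper} if $y\notin C$. The set of all solutions is denoted by $E^+$.

Let $\mathcal P$ be a countable set of non-zero polynomials in two variables over $C$. Two elements are \emph{$\mathcal P$-related} if, in some order, they annihilate a member of $\mathcal P$. We say that $E$ \emph{satisfies Ax-Schanuel} (for $\mathcal P$) if $m\geq1$, $R$ is irreducible, proper solutions exist, and
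\begin{equation}\label{AS}
\td(p_1,\ldots,p_n/C)\geq mn+1
\end{equation}
for all proper solutions $p_i=(x_i,y_i,\ldots)$ such that no two of the $y_i$ are $\mathcal P$-related. The equation $E_j$ of the $j$-function is an example \cite{PT}, and so are the equations of other Fuchsian uniformisers \cite[Theorem D]{BCFN}.

Aslanyan \cite[Theorem 1.1]{Asl} deduced from \eqref{AS} that the fibres $\{y\notin C:E(s,y)\}$, $s\notin C$, are strongly minimal and geometrically trivial when $R(s,\cdot)$ is irreducible. For $j$ this is due to Freitag and Scanlon \cite{FS}, and other uniformisers are treated in \cite{CFN,BCFN,PS}. In the first part of the paper we replace the condition $x=s$ by a general algebraic condition on the solution.

\begin{theorem}\label{sections}
Assume $E$ satisfies Ax-Schanuel. Let $V$ be an irreducible hypersurface of the variety $R=0$ which is not defined over $C$ and on which $y$ is not constant. Then
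\[U_V:=\{y:\text{ some proper solution }(x,y,\ldots)\text{ lies in }V\}\]
is strongly minimal and geometrically trivial.
\end{theorem}

Theorem \ref{systems} is a version for systems in several unknowns.

The other main theorem of \cite{Asl}, Theorem 1.2 there, says that a strongly minimal set in $(K;+,\cdot,E_j)$ is geometrically trivial or non-orthogonal to $C$. We say that a structure on $K$ \emph{satisfies the dichotomy} if this is true of all its strongly minimal subsets of $K^n$, for all $n$. The proof in \cite{Asl} needs the Ax-Schanuel theorem, the functional equations of $j$, and the Existential Closedness theorem of \cite{AEK}. In the second part of the paper we dispense with all three and treat arbitrary equations.

The obstruction comes from Manin kernels. For an abelian variety $A$ and $\tau\notin C$, let $\mu_\tau$ be the Manin homomorphism of $A$ for the derivation $\partial_\tau$ (see Section \ref{background}). We say that $E$ is \emph{of Manin type} if there are
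\begin{itemize}
\item a solution field $F$, an element $\tau\in F\setminus C$, and an algebraically closed field $L$ with $C(\tau)\subseteq L\subseteq F$ and $\partial_\tau L\subseteq L$,
\item a simple abelian variety $A$ over $L$ which does not descend to $C$,
\item a point $v\in A(F)\setminus A(L)$ such that $\mu_\tau(v)$ has coordinates in $L$.
\end{itemize}
This is a condition on a single solution. The following is our main result.

\begin{theorem}\label{main}
Let $\mathcal E$ be a countable set of equations and let $\K^+:=(K;+,\cdot,C,(E^+)_{E\in\mathcal E})$. The following are equivalent.
\begin{enumerate}
\item $\K^+$ satisfies the dichotomy.
\item Every reduct of $\K^+$ expanding $(K;+,\cdot,C)$ satisfies the dichotomy.
\item No equation in $\mathcal E$ is of Manin type.
\end{enumerate}
\end{theorem}

Statement (2) covers the structures $(K;+,\cdot,C,E)$ without derivatives.

\begin{corollary}\label{cor}
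\begin{enumerate}
\item No equation of order one is of Manin type.
\item An equation of order two is of Manin type if and only if it has a solution field $C(\tau,v,\partial_\tau v)^{\alg}$ of transcendence degree three, where $v$ lies on a non-isotrivial elliptic curve over $C(\tau)^{\alg}$ and $\mu_\tau(v)\in C(\tau)^{\alg}$.
\item An equation satisfying Ax-Schanuel is of Manin type if and only if, for some $s\notin C$, a type in $\{x:E(x,s)\}$ is non-orthogonal to a Manin kernel.
\end{enumerate}
\end{corollary}

For $E_j$ the sets in (3) are orbits of $\PGL_2(C)$, so they are orthogonal to Manin kernels. Thus \cite[Theorem 1.2]{Asl} is a special case. Moreover, it remains true after adding to the language the derivatives of $j$, other Fuchsian equations, and arbitrary equations of order one.

The proof relies on a result about all reducts.

\begin{theorem}\label{trichotomy}
Let $\R$ be a reduct of $\mathcal K$ expanding $(K;+,\cdot)$, and let $S\subseteq K^n$ be strongly minimal in $\R$. Then one of the following holds in $\R$.
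\begin{enumerate}
\item $S$ is geometrically trivial.
\item One of the fields $C$, $K$ is definable, strongly minimal and non-orthogonal to $S$.
\item $S$ is non-orthogonal to a strongly minimal group $H$ of finite order with $A^\sharp\subseteq H\subseteq A(K)$, where $A$ is a simple abelian variety which does not descend to $C$.
\end{enumerate}
\end{theorem}

For $\R=\mathcal K$ this is the theorem of Hrushovski and Sokolovi\'c \cite{HS}. Castle \cite{Cas} proved Zilber's trichotomy for structures interpreted in algebraically closed fields of characteristic $0$. Since $\R$ retains the field operations, we can use the canonical base property of Pillay and Ziegler \cite{PZ} in place of that theorem.

Section \ref{background} recalls facts on Manin kernels. Section \ref{part1} contains the results that assume Ax-Schanuel, and Section \ref{part2} deals with reducts. A stability-theoretic lemma is postponed to Appendix \ref{app}.

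\subsection*{Notation and conventions}
\begin{itemize}
\item Definability allows parameters. Reducts have countable languages, so they are $\omega$-stable and saturated.
\item The letter $k$ denotes an algebraically closed differential subfield of $K$ over which the data under discussion are defined. It is countable unless stated otherwise. A \emph{model} is such a $k$ which is differentially closed.
\item $k\langle a\rangle$ is the differential field generated by $a$ over $k$, and $\ord(a/k):=\td(k\langle a\rangle/k)$. The \emph{order} of a $k$-definable set is the supremum of $\ord(a/k)$ over its points.
\item The \emph{contact forms} of a tuple $(x,y_0,\ldots,y_m)$ are $dy_i-y_{i+1}dx$, $0\leq i<m$.
\end{itemize}

\section{Background on Manin kernels}\label{background}

Let $A$ be a simple abelian variety over $K$ which does not descend to $C$. Its \emph{Manin kernel} $A^\sharp$ is the Kolchin closure of its torsion subgroup. We use the term only for such $A$. Replacing $D$ by $\partial_\tau$ does not change $A^\sharp$.

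\begin{fact}[\cite{Bui,HS,Mar}]\label{manin}
The group $A^\sharp$ is strongly minimal, one-based and orthogonal to $C$. Its order is finite and greater than $\dim A$. It is the kernel of the Manin homomorphism $\mu:A(K)\to K^N$, which is definable over any field of definition of $A$.

A Zariski dense definable subgroup of $A$ contains $A^\sharp$. A Zariski dense definable subgroup of $\mathbb G_m$, or of an abelian variety over $C$, contains all $C$-points. Definable subgroups of $\mathbb G_a$ are $C$-vector spaces.
\end{fact}

Suppose $A$ is defined over a field $k\supseteq C$. Let $\tilde A$ be its universal vector extension. The space $\Lie\tilde A$ is dual to $H^1_{\mathrm{dR}}(A)$ and carries the Gauss-Manin connection $\nabla$, an integrable connection relative to $k/C$.

\begin{fact}\label{GM}
\begin{enumerate}
\item There is a $\Lie\tilde A$-valued $1$-form $\vartheta$ on $\tilde A$ relative to $C$ with the following properties. It satisfies $\nabla\vartheta=0$. Relative to $k$ it is the Maurer-Cartan form. Every point of $A^\sharp$ lifts to some $\tilde u\in\tilde A(K)$ with $(\tilde u^*\vartheta)(D)=0$.
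\item The differential Galois group of $\nabla$ over $k$ is connected and semisimple.
\item Let $C\subseteq F\subseteq K$ with $F$ algebraically closed. If a non-zero vector of $K\otimes_k\Lie\tilde A$ is horizontal relative to $F$, then $A$ descends to $F$.
\end{enumerate}
\end{fact}

In (1), $\vartheta$ is the connection form of the canonical connection on $\tilde A$. Analytically it is $\nabla\log$, and $(\tilde u^*\vartheta)(D)$ is the logarithmic derivative of $\tilde u$; see \cite{Bui,BP}. As $\nabla$ has regular singularities, (2) and (3) are Deligne's semisimplicity theorem and the theorem of the fixed part \cite[\S\S4.1, 4.2]{Del}.

\section{Ax-Schanuel and the geometry of sections}\label{part1}

\subsection{Setup and main results}

In this section $E$ satisfies Ax-Schanuel for $\mathcal P$, and $k$ contains the coefficients of $R$ and of all members of $\mathcal P$. Let $X$ be the variety $R=0$, which has dimension $m+1$. For $\bar p\in X^n$ and $I\subseteq\{1,\ldots,n\}$ we write $\bar p_I:=(p_i)_{i\in I}$, and $I^c$ for the complement of $I$.

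\begin{definition}
An irreducible variety $V\subseteq X^n$ is \emph{simple} if
\begin{itemize}
\item $\dim V=mn$ and $V$ is not defined over $C$,
\item for $0<r<n$, each projection of $V$ to $r$ factors has dimension greater than $mr$,
\item no $y_i$ is constant on $V$, and no two of the $y_i$ are identically $\mathcal P$-related on $V$.
\end{itemize}
\end{definition}

For $n=1$ these are the hypersurfaces of Theorem \ref{sections}.

\begin{theorem}\label{systems}
Assume in addition that proper solutions with $\mathcal P$-related $y$-coordinates have the same solution field, as is the case for $E_j$. Let $V\subseteq X^n$ be simple and defined over $k$. Then the tuples of proper solutions generic in $V$ over $k$ form a complete type, and the type of $(y_1,\ldots,y_n)$ over $k$ is minimal and geometrically trivial.
\end{theorem}

\subsection{Proofs of the main results}

\begin{lemma}\label{relative}
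Let $p_1,\ldots,p_n$ be proper solutions such that no $y_i$ lies in $k$ and no two are $\mathcal P$-related. Then $\td(\bar p/kC)\geq mn$.
\end{lemma}

\begin{proof}
Put $d:=\td(\bar p/kC)$, and choose a finitely generated field $k_0\subseteq k$ with $\td(\bar p/k_0C)=d$. Take $N$ independent realisations of $\tp(\bar p/k)$. Two $y$-coordinates from different realisations are algebraically independent over $k$, so they are not $\mathcal P$-related. Hence \eqref{AS} gives $mnN<\td(k_0/\mathbb Q)+Nd$. Let $N\to\infty$.
\end{proof}

\begin{lemma}\label{unique}
Let $V\subseteq X^n$ be simple and defined over $k$. Some tuple $\bar p$ of proper solutions is generic in $V$ over $k$. Its type over $k$ is unique, and $k(\bar p)$ is a differential field.
\end{lemma}

\begin{proof}
Let $\bar p$ be a generic point of $V$ over $k$. By simplicity each $p_i$ is generic in $X$ over $k\cap C$. So its last coordinate is algebraic over the others and $k\cap C$. Its third coordinate is non-zero, since proper solutions exist.

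Let $\delta$ be a $k$-derivation of $k(\bar p)$ killing the $mn$ contact forms, and put $I:=\{i:\delta x_i\neq0\}$. Then $\delta p_i=0$ for $i\notin I$. For $i\in I$ the tuple $p_i$ is a proper solution in $(k(\bar p),\delta)$, and this differential field embeds into $\mathcal K$ over $k\cap C$. If $I\neq\emptyset$, then \eqref{AS} gives $\td(\bar p_I/k(\bar p_{I^c}))>m|I|$, whence $\dim V>mn$. Therefore $\delta=0$, and the contact forms are a basis of $\Omega_{k(\bar p)/k}$.

Thus exactly one derivation $k(\bar p)\to K$ extends $D|_k$ and kills the contact forms, and it takes values in $k(\bar p)$. This proves the last sentence of the lemma.

For existence, embed $k(\bar p)$ with this derivation into $\mathcal K$ over $k$, and put $J:=\{i:x_i\in C\}$. Then $\bar p_J$ is constant and the other $p_i$ are proper solutions. We have $J^c\neq\emptyset$, because $V$ is not defined over $C$. If $J\neq\emptyset$, then $\td(\bar p_{J^c}/kC)\leq mn-\td(\bar p_J/k)<m|J^c|$, contrary to Lemma \ref{relative}.
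\end{proof}

\subsubsection*{Proof of Theorem \ref{sections}}
By Lemma \ref{relative}, a proper solution in $V$ with $y\notin k$ is generic in $V$ over $k$. By Lemma \ref{unique}, $U_V$ has exactly one non-algebraic type over $k$. As $k$ is arbitrary, $U_V$ is strongly minimal.

Let $y_1,\ldots,y_n\in U_V\setminus k$ be pairwise independent over $k$, with corresponding solutions $p_i\in V$. No two are $\mathcal P$-related. By Lemma \ref{relative} the differential fields $k(p_i)$ are algebraically independent over $k$. So the $y_i$ are independent, which proves triviality. \qed

\subsubsection*{Proof of Theorem \ref{systems}}
The first assertion is Lemma \ref{unique}. Let $\bar p,\bar p'$ realise this type, and let $I$ be the set of those $l$ for which $y'_l$ is $\mathcal P$-related to some $y_i$. Then $\bar p'_I$ is algebraic over $C(\bar p)$. If $I$ and $I^c$ were both non-empty, simplicity would give
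\[\td(\bar p,\bar p'_{I^c}/kC)\leq mn+\td(\bar p'_{I^c}/k(\bar p'_I))<mn+m|I^c|,\]
contrary to Lemma \ref{relative}. So either $I=\emptyset$ or $\bar y'$ is algebraic over $k(\bar y)$. In particular there are no $\mathcal P$-relations between pairwise independent realisations of $\tp(\bar y/k)$, and triviality follows as above.

Now let $k'\supseteq k$. If no $y_i$ lies in $k'$, then $\tp(\bar p/k')$ does not fork over $k$, by Lemma \ref{relative}. Otherwise take a realisation $\bar p'$ of $\tp(\bar p/k')$ independent from $\bar p$ over $k'$. Then $y'_i=y_i$ for some $i$. Equal $y$-coordinates are $\mathcal P$-related, by \eqref{AS} applied to a repeated solution. So $\bar y'$ is algebraic over $k(\bar y)$, and by independence it lies in $k'$. Hence $\tp(\bar y/k)$ is minimal. \qed

\section{Strongly minimal sets in reducts of $\mathrm{DCF}_0$}\label{part2}

No Ax-Schanuel condition is assumed from now on.

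\subsection{Arbitrary reducts}

Let $\R$ and $S$ be as in Theorem \ref{trichotomy}. In the next three lemmas $S$ has finite order $d$. Algebraicity in $\R$ implies algebraicity in $\mathcal K$. So elements of $S$ which are non-algebraic and independent over $k$ in $\mathcal K$ are independent generics in $\R$.

\begin{lemma}\label{constants}
If some $b\in S$ is algebraic over $kC$ but not over $k$, then $C$ is definable in $\R$ and non-orthogonal to $S$.
\end{lemma}

\begin{proof}
Adjoining constants to $k$ one at a time, we may assume $k(b)^{\alg}=k(c)^{\alg}$ with $c\in C\setminus k$. The Zariski locus of $(c,b)$ over $k$ is a curve. Transporting $S$ along it, we obtain an $\R$-definable subset of $K$ of Morley rank one and finite order which contains almost all of $C$. One of its strongly minimal pieces $T$ still contains almost all of $C$.

The stabiliser $H:=\{a\in K:T\cap(T+a)\text{ is infinite}\}$ is an $\R$-definable group with $C\subseteq H\subseteq T-T$. It is a finite-dimensional $C$-vector space, so $C=\{a\in K:aH\subseteq H\}$. Finally, $b$ and $c$ witness non-orthogonality.
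\end{proof}

\begin{lemma}\label{nonmodular}
If $S$ is not locally modular in $\R$, then Lemma \ref{constants} applies for some $k$.
\end{lemma}

\begin{proof}
Write $\rk$ for Morley rank in $\R$. Over a model $k$ there are tuples $a\in S^2$ and $e\in S^l$ such that $\rk(a/ke)=1$, $e$ is interalgebraic with the canonical base of the strong type of $a$ over $ke$, and $r:=\rk(e/k)\geq2$ \cite[Chapter 2]{Pil}. Applying an automorphism of $\R$ over $k$, we make a basis of $(a,e)$ consist of $\mathcal K$-independent elements of order $d$. Then $\ord(a,e/k)=d(r+1)$, while $\ord(e/k)\leq dr$ and $\ord(a/k)\leq2d$. So in $\mathcal K$ neither of $a,e$ is algebraic over $k$ and the other.

Take a Morley sequence $a_1,a_2,\ldots$ in the $\mathcal K$-strong type of $a$ over $ke$, and let $e_0$ be the canonical base of that type in $\mathcal K$. No $a_i$ is algebraic over $ke$ and its predecessors, so this is also a Morley sequence in $\R$. Hence $e$ is algebraic over $k,a_1,a_2,\ldots$. The sequence is independent from $e$ over $ke_0$, so $e\in\acl(ke_0)$ in $\mathcal K$.

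By the canonical base property \cite[Theorem 1.1]{PZ}, the strong type of $e_0$ over $ka$ is almost internal to $C$. The same then holds for $e$. Thus for some $k'\supseteq k\langle a\rangle$ the tuple $e$ is algebraic over $k'C$ but not over $k'$. One of its entries is the required $b$.
\end{proof}

The next argument follows the construction of homomorphisms to algebraic groups in \cite{HP,BMW}.

\begin{lemma}\label{modular}
If $S$ is locally modular and non-trivial in $\R$, then it is non-orthogonal to a strongly minimal $\R$-definable subgroup of an algebraic group.
\end{lemma}

\begin{proof}
Over a model $k$ there is a strongly minimal abelian group $G$ interpretable in $\R$ whose generic is interalgebraic with a generic of $S$ \cite[Chapter 5]{Pil}. Coding finite sets in the field, we get an $\R$-definable map $f:G\to K^N$ such that a generic $g$ is interalgebraic with $f(g)$. In $\mathcal K$ we regard $G$ as a definable set of finite order.

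All the tuples $f(g+h')$ with $h'\in G(k)$ lie in $k\langle g\rangle$, which has finite transcendence degree over $k$. Choose $h_1=0,h_2,\ldots,h_s\in G(k)$ so that $\varphi(g):=(f(g+h_i))_i$ has maximal transcendence degree over $k$. Then $\varphi(g+h')$ is field-algebraic over $k(\varphi(g))$ for every $h'\in G(k)$.

Let $g,h\in G$ be non-algebraic and $\mathcal K$-independent over $k$. The tuple $\varphi(g+h)$ is a rational function over $k\langle g\rangle$ of $h$ and its derivatives. Let $\delta$ be a derivation of $k\langle g\rangle$ over $k(\varphi(g))$, extended by zero on $k\langle h\rangle$. It acts on the coefficients of this rational function. If $\delta\varphi(g+h)\neq0$, then finite satisfiability of $\tp(h/kg)$ in $k$ gives $h'\in G(k)$ with $\delta\varphi(g+h')\neq0$, which is impossible. The same holds with $g$ and $h$ exchanged. These two kinds of derivations span all derivations of $k\langle g,h\rangle$ over $k(\varphi(g),\varphi(h))$. Hence
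\[\varphi(g+h)\subseteq k(\varphi(g),\varphi(h))^{\alg}.\]

This relation holds for all $\R$-independent generics $g,h$, since they have the same $\R$-type. So $\varphi$ turns the group configuration of $G$ into a group configuration in the pure field. By the group configuration theorem there is an algebraic group $B$ over $k$ with generic points $b,b',bb'$ that are field-interalgebraic over $k$ with $\varphi(g),\varphi(h),\varphi(g+h)$ respectively. The elements $(g,b)$ and $(h,b')$ of $G\times B$ and their product have rank one and are pairwise independent in $\R$. Hence $(g,b)$ is generic in a coset of the stabiliser of its $\R$-type, which is strongly minimal. The projection of this stabiliser to $B$ is the required subgroup.
\end{proof}

\subsubsection*{Proof of Theorem \ref{trichotomy}}
Suppose $S$ has infinite order. Then some coordinate projection $T$ of $S$ is strongly minimal and contains every element differentially transcendental over $k$. So $T\cap(T+a)$ is infinite for all $a\in K$. Thus $K$ stabilises a type of rank one. It is therefore strongly minimal, and it is non-orthogonal to $S$.

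Suppose $S$ has finite order and is not trivial. By Lemmas \ref{constants}--\ref{modular} we may replace $S$ by a strongly minimal subgroup $H$, of finite order, of an algebraic group. The Zariski closure of $H$ is connected and commutative. Passing to a quotient, we may assume that it is $\mathbb G_a$, $\mathbb G_m$ or a simple abelian variety. If it descends to $C$, then Fact \ref{manin} and Lemma \ref{constants} give (2). Otherwise Fact \ref{manin} gives (3). \qed

\subsection{Sets of finite order in $\K^+$}

Let $\mathcal E$ and $\K^+$ be as in Theorem \ref{main}. We describe the sets of finite order by a closure operator modelled on Kirby's \cite{Kir}. Solutions will be produced by extending derivations, as in \cite{AEK}.

Let $p$ be a solution with solution field $F$, and let $l\leq m$ be least such that $x,y,\ldots,\partial_x^ly$ are algebraically dependent over $C$. Then $\td(F/C)=l+1$ and $\partial_xF\subseteq F$. It follows that $\partial_\tau F\subseteq F$ for every $\tau\in F\setminus C$, and that the contact forms of $p$ span the annihilator of $D$ in $\Omega_{F/C}$.

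A zero of one of the polynomials defining $\mathcal E$ will be called \emph{special} if $D$ kills its contact forms. A constant $c$ is also called special, with contact form $dc$. An isomorphism of subfields over $k$ preserves the relations of $\K^+$ if it and its inverse preserve special tuples.

In this subsection forms belong to $\Omega_{K/\mathbb Q}$. For an algebraically closed field $M$ with $k\subseteq M\subseteq K$, let $\Omega(M)$ be the $K$-span of $dM$. Let $N(M)$ be the $K$-span of the contact forms of the special tuples in $M$ together with the forms in $\Omega_{k/\mathbb Q}$ killed by $D$. Put $N:=N(K)$ and
\[\cl(k):=\{b\in K:db\in N+\Omega(k)\}.\]

Let $\mathcal L$ be the Lie derivative along $D$, so that $\mathcal L(db)=d(Db)$. The contact forms of a special tuple, together with the differentials of finitely many constants, span an $\mathcal L$-stable space. This has two consequences. First, $\cl(k)$ is an algebraically closed differential field. Second, if $db\in N+\Omega(M)$, then the forms $d(D^ib)$ span a finite-dimensional space modulo the differentials of the differential field generated by $M$. So $b$ is differentially algebraic over that field. We also note that
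\begin{equation}\label{inside}
F\subseteq\cl(k)\quad\text{for every solution field $F$ with }F\cap k\not\subseteq C,
\end{equation}
since $\Omega_{F/C}$ is spanned by the contact forms and any $d\tau$ with $\tau\in F\setminus C$.

\begin{proposition}\label{closure}
\begin{enumerate}
\item A subset of $K^n$ of finite order which is $k$-definable in $\K^+$ is contained in $\cl(k)^n$.
\item A subset of $\cl(k)^n$ which is $k$-definable in $\mathcal K$ is definable in $\K^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Call $M$ \emph{closed} if $N\cap\Omega(M)=N(M)$. The field $k$ is closed, because $D$ kills $N$. Unions of chains of closed fields are closed, and every countable set lies in a countable closed field.

Call a derivation from $M$ to an $M$-vector space \emph{admissible} if it kills the generators of $N(M)$. If $M$ is closed and $M\subseteq M_2$, then $N(M_2)\cap\Omega(M)=N(M)$. Hence an admissible derivation from $M$ to an $M_2$-vector space extends to an admissible derivation of $M_2$.

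Let $\Sigma$ be the family of isomorphisms $\sigma:M\to M'$ over $k$ between countable closed fields such that $\sigma$ and $\sigma^{-1}$ preserve special tuples. We extend such a $\sigma$ in two situations.

\emph{Case 1: $db\notin N+\Omega(M)$ and $db'\notin N+\Omega(M')$.} Put $M_1:=M(b)^{\alg}$. Then $N\cap\Omega(M_1)=N(M)$. So $M_1$ is closed, and $D$ kills the contact forms of a candidate special tuple in $M_1$ if and only if they lie in $N(M)$. The same is true of $M'(b')^{\alg}$. Therefore any field isomorphism $M_1\to M'(b')^{\alg}$ extending $\sigma$ and sending $b$ to $b'$ is in $\Sigma$.

\emph{Case 2: $M_2\supseteq M$ is countable and closed, and $\Omega(M_2)=N(M_2)+\Omega(M)$.} Let $M''$ be the differential field generated by $M'$, and let $Q$ be the fraction field of $M_2\otimes_MM''$. The derivation $D\sigma:M\to Q$ is admissible, so it has an admissible extension to $M_2$. Together with $D$ on $M''$, this makes $Q$ a differential field. Embed it into $\mathcal K$ over $M''$. We obtain an extension $\sigma_2:M_2\to M_2'\subseteq K$ of $\sigma$ which preserves special tuples. Then $\Omega(M_2')=N(M_2')+\Omega(M')$. Since $M'$ is closed, so is $M'_2$.

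Now regard $K$ as an $M_2'$-vector space through $\sigma_2^{-1}$. The admissible derivation $D\sigma^{-1}$ of $M'$ has an admissible extension $\delta$ to $M_2'$. Both $\delta\sigma_2$ and $D$ are admissible on $M_2$, and they agree on $M$, so they are equal. Thus $D\sigma_2^{-1}$ is admissible, and $\sigma_2^{-1}$ preserves special tuples. Hence $\sigma_2\in\Sigma$.

Given any countable closed $M_2\supseteq M$, choose $b_1,b_2,\ldots\in M_2$ whose differentials form a basis of $\Omega(M_2)$ modulo $N(M_2)+\Omega(M)$. As $M_2$ is closed, they are independent modulo $N+\Omega(M)$. By Case 1 we can send the $b_i$ to elements differentially independent over $M'$, and by Case 2 we can then extend to $M_2$. So $\Sigma$ is a back-and-forth system for $\K^+$.

By Case 1 with $M=M'=k$, an element outside $\cl(k)$ has the same $\K^+$-type over $k$ as a differentially transcendental element. Applying this to coordinate projections proves (1).

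(2) Let $\gamma$ be an automorphism of $\K^+$ over $k$. It preserves $\cl(k)$. The derivation $\gamma^{-1}D\gamma-D$ kills $N+\Omega(k)$, so $\gamma$ commutes with $D$ on $\cl(k)$. By quantifier elimination in $\mathcal K$, the given set is invariant under $\gamma$. By saturation and compactness it is definable in $\K^+$.
\end{proof}

\subsection{Flat forms}

We now show that a Manin kernel can meet $\cl(k)$ non-trivially only if the abelian variety descends to a single solution field. The use of forms killed by the Lie derivative goes back to Ax \cite{Ax}, and the use of their structure equations is inspired by \cite{BCFN}.

In this subsection forms belong to $\Omega_{K/C}$. A $1$-form $\eta$ is \emph{flat} if $\eta(D)=0$ and $\iota_Dd\eta=0$. Equivalently, $\eta(D)=0$ and $\mathcal L\eta=0$. Rescaling $D$ does not affect flatness. For a field $M\supseteq C$, let $\Fl_M$ be the $C$-space of flat forms in $\Omega_{M/C}$. Recall that horizontal vectors of a differential module over $K$ which are linearly independent over $C$ are so over $K$. In particular, exterior squares over $C$ of spaces of flat forms embed into $\Omega^2_{K/C}$.

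Here $k$ is uncountable. We assume that it is \emph{linearly closed}, that is, it contains all solutions in $K$ of homogeneous linear differential equations over $k$. In particular $C\subseteq k$. For a solution field $F$, let $\hat F$ be the union of all Picard-Vessiot extensions of $(F,\partial_x)$ in $(K,\partial_x)$. We refer to \cite{vdPS} for Picard-Vessiot theory.

\begin{lemma}\label{flat}
\begin{enumerate}
\item Every flat form in $K\otimes_k\Omega_{k/C}$ lies in $\Fl_k$.
\item The annihilator of $D$ in $\Omega_{\hat F/C}$ is spanned by $\Fl_{\hat F}$.
\item For $M=k$ and for $M=\hat F$ we have $d\Fl_M\subseteq\bigwedge^2\Fl_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write the form as $\sum a_i\otimes\eta_i$ with the $a_i$ linearly independent over $k$, and let $W$ be the $k$-span of the $\eta_i$. Applying $\mathcal L$ and reducing modulo $W$ gives $\mathcal L\eta_i\in W$. As $k$ is linearly closed, $W$ has a horizontal basis. The coordinates of our form in this basis are constant.

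(2) Use the Lie derivative along $\partial_x$. Let $\mathcal R$ be the ring of elements satisfying a homogeneous linear equation over $(F,\partial_x)$. Its fraction field is $\hat F$. Any $b\in\mathcal R$ lies in a $\partial_x$-stable $F$-space $U\subseteq\mathcal R$ with a finite basis $(u_i)$. Then $db$ lies in
\[\textstyle\sum_iF\,du_i+U\cdot\Omega_{F/C},\]
which is a finite-dimensional differential module over $F$. This module becomes trivial over $\mathcal R$. So $\Omega_{\hat F/C}$ is spanned by horizontal forms, and all of these lie in $\mathcal R\,d\mathcal R$. Every submodule, including the annihilator of $\partial_x$, is then spanned by horizontal forms.

(3) In both cases the finite-dimensional submodules of $\Omega_{M/C}$ have horizontal bases. For $\eta\in\Fl_M$ write $d\eta=\sum\eta_{2i-1}\wedge\eta_{2i}$ with linearly independent $\eta_i\in\Omega_{M/C}$, spanning $W$. From $\iota_Dd\eta=0$ we see that $D$ kills $W$. Since $d\eta$ is horizontal, $W$ is a submodule. So $W$ has a flat basis, in which $d\eta$ has constant coefficients.
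\end{proof}

\begin{lemma}\label{descent}
Let $T$ be a finite-dimensional $C$-space and let $\s\subseteq\mathfrak{gl}(T)$ be semisimple. Suppose $\omega\in\s\otimes\Fl_{\hat F}$ satisfies $d\omega+\omega\wedge\omega=0$ and has linearly independent coordinates in a basis of $\s$. Then there is $\Pi\in\GL(K\otimes T)$ such that $\omega=\Pi^{-1}d\Pi$ relative to $F$.
\end{lemma}

\begin{proof}
Choose a Picard-Vessiot extension $F'$ of $F$, with Picard-Vessiot ring $\mathcal R'$, such that the coordinates of $\omega$ lie in $\mathcal R'd\mathcal R'$. Its Galois group $H$ is connected. It acts algebraically on the finite-dimensional $C$-space $W$ spanned by the conjugates of these coordinates.

We have $dW\subseteq\bigwedge^2W$, so the dual $W^*$ is a Lie algebra. It embeds into a power of $\s$ with surjective projections, so it is semisimple. The connected group $H$ preserves each of its ideals, and therefore preserves the span of the coordinates of $\omega$. Thus $\sigma\omega=\rho(\sigma)^{-1}\omega$ for an algebraic homomorphism $\rho$ from $H$ to the adjoint group of $\s$.

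An element $\xi\in\Lie H$ acts on $F'$ as an $F$-derivation commuting with $\partial_x$, and such derivations span all $F$-derivations of $F'$. Since $\omega$ is flat, $\omega(\xi)$ is constant. By Cartan's formula, the Lie derivative of $\omega$ along $\xi$ is $-[\omega(\xi),\omega]$. It also equals $-[d\rho(\xi),\omega]$. The coordinates of $\omega$ are independent and $\s$ has trivial centre, so $\omega(\xi)=d\rho(\xi)$.

As $F$ is algebraically closed, there is $h\in H(F')$ with $\sigma(h)=h\sigma$ for all $\sigma\in H$. Then $\rho(h)^{-1}\xi(\rho(h))=d\rho(\xi)=\omega(\xi)$. Take for $\Pi$ a lift of $\rho(h)$ to the connected subgroup of $\GL(T)$ with Lie algebra $\s$.
\end{proof}

\begin{proposition}\label{key}
Let $A^\sharp$ be a Manin kernel over $k$ and let $u\in A^\sharp\setminus A(k)$. Let $p_1,\ldots,p_n$ be solutions with solution fields $F_1,\ldots,F_n$. Suppose the differentials of the coordinates of $u$ lie in the $K$-span of $dk$ and the contact forms of the $p_i$. Then $n\geq1$ and $A$ descends to some $F_i$.
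\end{proposition}

\begin{proof}
Let $G\subseteq\GL(T)$ be the Galois group of $\nabla$, and let $\s:=\Lie G$. By Fact \ref{GM}(2), $\s$ is semisimple. Since $k$ is algebraically closed, we can identify $\Lie\tilde A$ with $k\otimes T$ so that $\nabla=d+\omega$ with $\omega\in\s\otimes\Omega_{k/C}$. Since $k$ is linearly closed, a gauge transformation in $G(k)$ makes $\omega(D)=0$. Lift $u$ as in Fact \ref{GM}(1) and put $\theta:=\tilde u^*\vartheta$. Then
\begin{equation}\label{structure}
d\omega=-\omega\wedge\omega,\qquad d\theta=-\omega\wedge\theta,\qquad\omega(D)=0,\qquad\theta(D)=0.
\end{equation}
So all coordinates of $\omega$ and $\theta$ are flat.

The coordinates of $\omega$ in a basis of $\s$ are linearly independent. Indeed, by \eqref{structure} the smallest subspace $\s'$ with $\omega\in\s'\otimes\Fl_k$ is a subalgebra. Its algebraic hull is $\s$, as $G$ is the Galois group. A Lie algebra and its algebraic hull have the same derived algebra, so $\s'=\s$.

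Put $\Fl_0:=\Fl_k$ and $\Fl_i:=\Fl_{\hat F_i}$ for $i\geq1$. Some coordinate of $u$ has non-zero differential in $\Omega_{K/k}$. That differential lies in the $K$-span of the coordinates of $\theta$ and, by Lemma \ref{flat}(2), in the $K$-span of $\Fl_1+\cdots+\Fl_n$. Both are spans of $C$-spaces of horizontal vectors, so these $C$-spaces meet non-trivially in $\Omega_{K/k}$. By Lemma \ref{flat}(1) we obtain $\lambda\in T^*$ with
\begin{equation}\label{lambda}
\lambda(\theta)\in\Fl_0+\Fl_1+\cdots+\Fl_n,\qquad\lambda(\theta)\notin\Fl_0.
\end{equation}
In particular $n\geq1$.

Let $\Fl$ be the $C$-span of the $\Fl_i$ and the coordinates of $\theta$. By Lemma \ref{flat}(3) and \eqref{structure}, $d\Fl\subseteq\bigwedge^2\Fl$. So its dual $\mathfrak g$ is a Lie algebra under $\eta([a,b]):=-d\eta(a,b)$, and the annihilator $\mathfrak k_i$ of $\Fl_i$ is an ideal. The form $\omega$ defines a surjective homomorphism $\mathfrak g\to\s$ which kills $\mathfrak k_0$. By \eqref{structure},
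\begin{equation}\label{action}
\theta([a,b])=\omega(a)\theta(b)\qquad\text{for }a\in\mathfrak g,\ b\in\mathfrak k_0.
\end{equation}
Hence $T_0:=\theta(\mathfrak k_0)$ is an $\s$-submodule of $T$. By \eqref{lambda}, $\lambda(T_0)\neq0$. Choose an irreducible submodule $T_1\subseteq T_0$ with $\lambda(T_1)\neq0$.

We now apply the classical commutator argument for subdirect products. Put $\s_i:=\omega(\mathfrak k_i)$, an ideal of $\s$. The space $[\mathfrak k_n,[\ldots,[\mathfrak k_1,\mathfrak k_0]\ldots]]$ lies in every $\mathfrak k_i$, so $\lambda(\theta)$ kills it by \eqref{lambda}. By \eqref{action} this says that
\[\lambda(\s_n\cdots\s_1T_0)=0.\]
Each $\s_iT_1$ is a submodule of $T_1$, so it equals $T_1$ or $0$. Therefore $\s_iT_1=0$ for some $i\geq1$.

For this $i$, the form $\omega_1$ induced by $\omega$ on $T_1$ vanishes on $\mathfrak k_i$. So its coordinates lie in $\Fl_i$. Apply Lemma \ref{descent} to $\omega_1$ and the image of $\s$ in $\mathfrak{gl}(T_1)$. We get $\omega_1=\Pi^{-1}d\Pi$ relative to $F_i$. The columns of $\Pi^{-1}$ are horizontal for $\nabla$ relative to $F_i$, and Fact \ref{GM}(3) completes the proof.
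\end{proof}

\subsection{Equations satisfying the dichotomy}

\subsubsection*{Proof of Theorem \ref{main}}
Clearly (2) implies (1).

Suppose (3) fails, with witnesses $F=C(p)^{\alg}$, $\tau$, $L$, $A$ and $v$. Choose a countable algebraically closed $\partial_\tau$-subfield $L_0\subseteq L$ which contains $\tau$ and $\mu_\tau(v)$, over which $A$ and $\mathcal E$ are defined, and such that $\tau$ and $v$ are algebraic over $(L_0\cap C)(p)$. Let $k\supseteq L_0$ be a model. Automorphisms of $(K,\partial_\tau)$ over $L_0$ send solutions to solutions. Since $v\notin A(L_0)$, we may apply one and assume $v\notin A(k)$.

Choose $v_0\in A(k)$ with $\mu_\tau(v_0)=\mu_\tau(v)$. Then $u:=v-v_0$ is a generic point of $A^\sharp$ over $k$. It is algebraic over $k(p)$, so its coordinates lie in $\cl(k)$ by \eqref{inside}. As $\cl(k)$ is invariant under automorphisms of $\mathcal K$ over $k$, we get $A^\sharp\subseteq A(\cl(k))$. By Proposition \ref{closure}(2), $A^\sharp$ is definable in $\K^+$. It is a strongly minimal group orthogonal to $C$, so (1) fails.

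Suppose (2) fails for a reduct $\R$. As $C$ is definable in $\R$, the field $K$ is not strongly minimal. So we are in case (3) of Theorem \ref{trichotomy}. By Proposition \ref{closure}(1) there is a Manin kernel $A^\sharp\subseteq A(\cl(k_0))$, defined over a countable $k_0$. Take $u\in A^\sharp$ generic over $k_0$. There are solutions $p_1,\ldots,p_n$, with solution fields $F_i$, whose contact forms together with $dk_0$ span the differentials of the coordinates of $u$ in $\Omega_{K/C}$.

For a differential field $M$, let $M^\ell$ be the smallest algebraically closed and linearly closed differential subfield of $K$ containing $M$. It is built from $M$ by algebraic and $C$-internal extensions. Since $A^\sharp$ is orthogonal to $C$, if $M\supseteq k_0$ and $u\notin A(M^{\alg})$ then $u\notin A(M^\ell)$.

Start with $k:=k_0^\ell$, and discard the $p_i$ with $F_i\subseteq k$. By Proposition \ref{key}, $A$ descends to one of the remaining fields, say $F$. The moduli point of $A$, for any polarisation, lies in both $F$ and $k$. So we may assume that $A$ is defined over $F\cap k$. In particular there is $\tau\in(F\cap k)\setminus C$. Since $D=(D\tau)\partial_\tau$, the compositum $kF$ is a differential field. If $u$ is not algebraic over $kF$, replace $k$ by $(kF)^\ell$ and repeat.

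Each repetition discards a solution, so the process stops with $u$ algebraic over $kF$ but not in $A(k)$. Apply Lemma \ref{torsor} to $F\cap k\subseteq F$ with the derivation $\partial_\tau$. It shows that the equation to which $F$ belongs is of Manin type. So (3) fails. \qed

\subsubsection*{Proof of Corollary \ref{cor}}
Let $F,\tau,L,A,v$ witness that $E$ is of Manin type. The point $v$ is generic over $L$ in a coset of $A^\sharp$. By Fact \ref{manin},
\[m+1\geq\td(F/C)\geq\td(L/C)+\ord A^\sharp\geq\dim A+2.\]
This proves (1). For $m=2$ equality holds throughout, which gives the description in (2). The converse in (2) is immediate.

For (3), suppose $E$ satisfies Ax-Schanuel and is of Manin type. Take $k,p,u$ as in the first half of the preceding proof, with $k$ containing the coefficients of $\mathcal P$. The solution $p=(x,y,\ldots)$ is proper, since $\td(p/C)>1$. Also $\td(p/k)\leq m$, since $\tau\in k$. If $y\notin k$, then by Lemma \ref{relative} the locus of $p$ over $k$ is a hypersurface of $X$. By \eqref{AS} it is not defined over $C$. So $\tp(y/k)$ is minimal and trivial by Theorem \ref{sections}, and hence orthogonal to $A^\sharp$. Thus in any case $u$ is not algebraic over $k\langle y\rangle$. It is algebraic over $k\langle x,y\rangle$, so $\tp(x/k\langle y\rangle^{\alg})$ is non-orthogonal to $A^\sharp$.

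Conversely, suppose a type in $\{x:E(x,s)\}$ is non-orthogonal to $A^\sharp$. Then for some $k\ni s$ and some $x$ with $E(x,s)$, a generic point of $A^\sharp$ is algebraic over $k\langle x\rangle$. By \eqref{inside} it lies in $A(\cl(k))$. As before, $A^\sharp$ is definable in $\K^+$, and $E$ is of Manin type by Theorem \ref{main}. \qed

\subsection{Some remarks}

Corollary \ref{cor}(1) does not extend to order two. Picard's case of the sixth Painlev\'e equation says that $y$ is the abscissa of a point in the Manin kernel of the Legendre curve with parameter $x$. Its fibres violate the dichotomy already in $(K;+,\cdot,C,E)$. For a general equation of Manin type we have proved that the dichotomy fails only in the reduct with derivatives. We do not determine when it also fails without them.

Some restriction on the size of $\mathcal P$ is needed in Theorem \ref{sections}, and is implicit in \cite[Theorem 1.1]{Asl}. Indeed, exchange the variables in $E_j$ and let $\mathcal P$ consist of all M\"obius relations over $C$. Then \eqref{AS} holds, but the fibres are orbits of $\PGL_2(C)$.

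\appendix
\section{On non-orthogonality to Manin kernels}\label{app}

The following lemma is an application of standard methods from \cite{Pil}. We work in a differentially closed field which is sufficiently saturated over all the fields mentioned.

\begin{lemma}\label{torsor}
Let $L_0\subseteq F$ and $L_0\subseteq k$ be algebraically closed differential fields, of any cardinality, with $\td(F/L_0)$ finite. Let $A^\sharp$ be a Manin kernel over $L_0$. Suppose some $u\in A^\sharp\setminus A(k)$ is algebraic over $kF$. Then there are an algebraically closed differential field $L$ with $L_0\subseteq L\subseteq F$ and a point $v\in A(F)\setminus A(L)$ such that $\mu(v)$ has coordinates in $L$.
\end{lemma}

\begin{proof}
Take a maximal chain of algebraically closed differential fields from $L_0$ to $F$. It has consecutive members $L\subsetneq L'=\acl(La)$ such that $u$ is algebraic over $kL'$ but not over $kL$.

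The type $\tp(a/L)$ is non-orthogonal to a minimal type $q$. By maximality of the chain, it is almost internal to the family of $L$-conjugates of $q$ \cite[\S2.5]{Pil}. By the choice of $L$, one of these conjugates is non-orthogonal to $A^\sharp$. As $A^\sharp$ is defined over $L$, the same holds for $q$, and hence for $\tp(a/L)$. Replacing $a$ by an interalgebraic tuple, we may assume that $\tp(a/L)$ is internal to $A^\sharp$ \cite[\S7.4]{Pil}.

If $A^\sharp$ has a point in $A(L')\setminus A(L)$, take it as $v$. Assume it has none. A strongly minimal set with infinitely many algebraic points weakly eliminates imaginaries, so $\dcl(La)\cap\dcl(L\cup A^\sharp)=L$. Hence the binding group over $L\cup A^\sharp$ acts transitively on the set $Q$ of realisations of $\tp(a/L)$. As this type is stationary, the connected component $G$ of the binding group is also transitive. Being internal to $A^\sharp$, the group $G$ is one-based. So it is abelian and acts regularly on $Q$.

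The generic type of $G$ is non-orthogonal to $A^\sharp$. In the one-based group $G\times A^\sharp$, every stationary type is generic in a coset of a connected $L$-definable subgroup \cite[Chapter 4]{Pil}. We thus get such a subgroup which projects onto $A^\sharp$, and onto $G$ with finite kernel. After multiplication by an integer, it gives a surjective $L$-definable homomorphism $G\to A^\sharp$.

Push $Q$ forward along this homomorphism to an $L$-definable torsor under $A(K)$. By Kolchin's theorem, definable torsors under an algebraic group over an algebraically closed differential field are trivial \cite[Chapter VII]{Kol}. So there is an $L$-definable map from $Q$ onto a coset of $A^\sharp$ in $A(K)$. The image $v$ of $a$ has the required properties.
\end{proof}

\end{document}
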